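\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\allowdisplaybreaks
\title[Multiple-speed wave equations violating the null condition]
{A short proof of global existence for multiple-speed wave equations
violating the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L52; Secondary 35L71}

\begin{abstract}
Hidano, Yokoyama and Zha proved small data global existence for a
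two-speed system of semilinear wave equations in three space dimensions
for which the null condition fails. We give a short proof of their
theorem, with the same hypotheses, the same norm of the data and the
same energy bounds.

The Lorentz boosts of a function form a vector field whose divergence
and curl are expressed by the scaling, the rotations and the wave
operator. The boosts are therefore bounded pointwise by a Riesz
potential, although they are never commuted with the system. This bound
replaces the Klainerman--Sideris inequality, the trace inequalities and
the Keel--Smith--Sogge type space-time estimate of the original proof.
Two differential inequalities for Alinhac's ghost weight energy then
finish the argument.
\end{abstract}

\maketitle

\section{Introduction}
Let $c_0>0$, and put $c_1=c_2=1$, $c_3=c_0$ and
$\Box_c=\partial_t^2-c^2\Delta$. We study real solutions
$u=(u_1,u_2,u_3)$ of
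\begin{equation}\label{eq}
\Box_{c_i}u_i=F_i(\partial u),\quad t>0,\ x\in\R^3,\quad i=1,2,3,
\end{equation}
with the data
\begin{equation}\label{data}
(u_i(0),\partial_tu_i(0))=(f_i,g_i)\in
C_0^\infty(\R^3)\times C_0^\infty(\R^3).
\end{equation}
Here $\partial=(\partial_0,\dots,\partial_3)=(\partial_t,\nabla)$ and
\begin{equation}\label{form}
F_i(\partial u)=\sum_{1\le j\le k\le3}
F_i^{jk}(\partial u_j,\partial u_k)+H_i(\partial u),
\end{equation}
where each $F_i^{jk}$ is a bilinear form on $\R^4$ and each $H_i$ is a
polynomial whose monomials have degree at least three. We call a
bilinear form $Q$ on $\R^4$ \emph{$c$-null} if $Q(\xi,\xi)=0$ on the cone
\[
{\mathcal N}^{(c)}=\{\xi\in\R^4:\xi_0^2=c^2(\xi_1^2+\xi_2^2+\xi_3^2)\}.
\]

For $c_0=1$, small solutions live for an exponentially long time (John
and Klainerman \cite{JK}), but they can blow up (John \cite{John}).
Christodoulou \cite{Ch} and Klainerman \cite{K86} showed that they are
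global when every $F_i^{jk}$ is $1$-null.

For $c_0\ne1$, no Lorentz boost commutes with both wave operators.
Global existence is nevertheless known when $F_i^{jk}$ is $c_i$-null
whenever $c_i=c_j=c_k$; see Yokoyama \cite{Y}, Sideris and Tu
\cite{ST}, and Lindblad, Nakamura and Sogge \cite{LNS}. Pusateri and
Shatah \cite{PS} found two-speed systems which violate this null
condition and still have global small solutions, with a slower decay of
$\partial u_1$. Hidano, Yokoyama and Zha \cite{HYZ} allowed this
component to enter the quadratic terms as well. Their hypotheses are
\begin{align}
&F_1^{11},\ F_2^{11},\ F_2^{12},\ F_2^{22},\ F_3^{11},\ F_3^{12}
\ \text{ are $1$-null},\label{as1}\\
&F_3^{33}\ \text{ is $c_0$-null},\label{as2}\\
&F_2^{13}=F_3^{13}=0.\label{as3}
\end{align}
For example, $F_1$ may contain $(\partial_tu_1)(\partial_tu_2)$ and
$(\partial_tu_2)^2$.

We keep the norms of \cite{HYZ}. Let $Z_1,\dots,Z_7$ be the vector
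fields $\partial_1,\partial_2,\partial_3$,
$\Omega_{12},\Omega_{23},\Omega_{13}$, $S$, where
$\Omega_{jk}=x_j\partial_k-x_k\partial_j$ and
$S=t\partial_t+x\cdot\nabla$, and let $Z^a=Z_1^{a_1}\cdots Z_7^{a_7}$.
Writing $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, we put
\begin{gather*}
e_c(v)=\frac12\bigl((\partial_tv)^2+c^2|\nabla v|^2\bigr),\qquad
N_\kappa(v)^2=\sum_{|a|\le\kappa-1}\int_{\R^3}e_c(Z^av)\,dx,\\
\|(f,g)\|_D=\sum_{i=1}^3\biggl(
\sum_{1\le|b|\le4}\|\jb{x}^{|b|-1}\partial_x^bf_i\|_2
+\sum_{|b|\le3}\|\jb{x}^{|b|}\partial_x^bg_i\|_2\biggr).
\end{gather*}
Here $\jb{x}=(1+|x|^2)^{1/2}$, and $c=c_i$ is understood in
$N_\kappa(u_i)$. We shall prove the main theorem of \cite{HYZ}, which
reads as follows.

\begin{theorem}\label{main}
Assume $c_0\ne1$ and \eqref{as1}--\eqref{as3}, and let $0<\delta<1/24$.
There is $\ep_0>0$ such that, whenever $\ep:=\|(f,g)\|_D<\ep_0$, the
problem \eqref{eq}--\eqref{data} has a unique global smooth solution,
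and for all $t\ge0$
\begin{align}
&N_3(u_1(t))\le C\ep(1+t)^\delta,&&
N_4(u_1(t))\le C\ep(1+t)^{2\delta},\label{gr1}\\
&N_3(u_i(t))\le C\ep,&&
N_4(u_i(t))\le C\ep(1+t)^{\delta}\quad(i=2,3).\label{gr2}
\end{align}
\end{theorem}

\begin{remark}
The proof gives $\ep_0=\delta/K$, where $K$ and $C$ depend only on
$c_0$ and the $F_i$. In particular, they do not depend on the support
of the data. By \eqref{sob}, \eqref{W} and \eqref{split} below, we also
have $(1+t)\|\partial u_i\|_\infty\le C(N_3(u_i)+\ep)$. This yields the
decay rates $O(t^{-1+\delta})$ for $\partial u_1$ and $O(t^{-1})$ for
$\partial u_2$, $\partial u_3$ recorded in \cite{HYZ}.
\end{remark}

The only earlier proof of Theorem \ref{main} known to us is that of
\cite{HYZ}. There, decay is obtained from the weighted $L^2$ inequality
of Klainerman and Sideris \cite{KS} and from trace inequalities in mixed
radial-angular norms. The weighted norms need a continuity argument of
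their own. The resulting decay is not integrable in time near $x=0$, so
a space-time estimate of Keel--Smith--Sogge type \cite{KSS} is added and
summed over dyadic time intervals. Local energy estimates of this kind
also enter the simplified proof of \cite{LNS} under the null condition,
the work of Metcalfe and Stewart \cite{MS} on a weakly null system with
one speed, and the recent work of Zhang and Zhou \cite{ZZ} on the null
condition with one speed.

Our starting point is the vector field
$V=c^2t\nabla v+x\,\partial_tv$, whose components are the boosts of $v$.
Its divergence and curl involve only $\partial_tv$, $\partial_tSv$,
$\partial_t\Omega_{jk}v$ and $t\Box_cv$. Hence $V$ is dominated by the
Riesz potential of these quantities, which leads to Lemma \ref{key}.
Two applications of that lemma give the decay $t^{-5/4}$ for
$\partial Z^au_i$, $|a|\le1$, outside a conic neighborhood of
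$|x|=c_it$, and the same decay everywhere for the derivatives tangent to
the cones. This rate is integrable, so no local energy estimate is
needed. All nonlinear estimates are made at a fixed time, in ordinary
Lebesgue norms on the whole space.

Much of the framework is due to others. The use of two energy levels and
of the separation of the cones follows \cite{ST}. The ghost weight is
Alinhac's \cite{Al01}. Its use for the null forms of \eqref{eq} at top
order, and the pattern of growth rates in \eqref{gr1}--\eqref{gr2}, come
from \cite{HYZ}. Lemma \ref{key} is a pointwise relative of the
inequality of \cite{KS} and rests on the same idea of combining $S$ with
the equation; see also \cite{STh} for first order systems. What we add
is the potential form of the estimate and its iteration in Section
\ref{secW}. The only results used without proof are the Sobolev
embedding theorem, the Hardy--Littlewood--Sobolev inequality and the
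classical local existence theorem.

Section \ref{secP} contains the linear tools. We derive decay from the
energy in Section \ref{secW}, estimate the energy in Section \ref{secE},
and close the continuity argument in Section \ref{secF}.

\section{Preliminaries}\label{secP}
We write
\[
\tau=1+t,\quad r=|x|,\quad\omega=x/r,\quad
\partial_r=\omega\cdot\nabla,\quad
T^{(c)}=c\nabla+\omega\,\partial_t .
\]
In this section $c>0$ is fixed, and $v$, $w$ are smooth functions of
$t\ge0$ and $x$ whose supports in $x$ are bounded locally uniformly in
$t$.

The commutators $[Z_j,Z_k]$ and $[Z_j,\partial_\alpha]$ are constant
linear combinations of the $Z_l$ and of the $\partial_\beta$,
respectively. Thus we may reorder these fields freely in sums over
$|a|\le m$. For instance, $N_\kappa(v)$ is comparable to
$\sum_{|a|\le\kappa-1}\|Z^a\partial v\|_2$. Moreover, $Z_1,\dots,Z_6$
commute with $\Box_c$, and $\Box_cS=(S+2)\Box_c$.

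The first three lemmas are standard (see \cite{K85}, \cite{K86},
\cite{Al01}, \cite{Al10}). We include their short proofs.

\begin{lemma}\label{null}
Let $Q$ be $c$-null. Then
\begin{equation}\label{nullest}
|Q(\partial v,\partial w)|\le
C\bigl(|T^{(c)}v||\partial w|+|\partial v||T^{(c)}w|\bigr),
\end{equation}
and for each $l$ there is a $c$-null form $Q_l$ such that
\[
Z_lQ(\partial v,\partial w)=Q(\partial Z_lv,\partial w)
+Q(\partial v,\partial Z_lw)+Q_l(\partial v,\partial w).
\]
\end{lemma}

\begin{proof}
We have $c\,\partial v=(\partial_tv)(c,-\omega)+(0,T^{(c)}v)$ and
$(c,-\omega)\in{\mathcal N}^{(c)}$, which gives \eqref{nullest}. Next,
$Z_l\partial v=\partial Z_lv+A\partial v$, where the matrix $A$ is zero,
a generator of spatial rotations, or minus the identity. The formula
therefore holds with $Q_l(\xi,\eta)=Q(A\xi,\eta)+Q(\xi,A\eta)$. Since
$e^{sA}$ preserves ${\mathcal N}^{(c)}$, we have
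$Q_l(\xi,\xi)=\frac{d}{ds}Q(e^{sA}\xi,e^{sA}\xi)|_{s=0}=0$ on this cone.
\end{proof}

\begin{lemma}\label{sobolev}
For $2\le p\le6$,
\begin{equation}\label{sob}
\|\jb{r}^{1-2/p}v\|_p\le C\sum_{|a|\le1}\|Z^av\|_2,\qquad
\|\jb{r}v\|_\infty\le C\sum_{|a|\le2}\|Z^av\|_2 .
\end{equation}
For $\kappa\in\{3,4\}$ and $|a'|+|a''|\le\kappa-1$,
\begin{equation}\label{prod}
\bigl\|\jb{r}|\partial Z^{a'}v||\partial Z^{a''}w|\bigr\|_2
\le C\bigl(N_3(v)N_\kappa(w)+N_\kappa(v)N_3(w)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On the unit ball, \eqref{sob} is the Sobolev embedding. Outside it,
regard $\phi=rv$ as a function on the cylinder $M=(1,\infty)\times S^2$
with the product metric. Its $L^p(M)$ norm equals
$\|r^{1-2/p}v\|_{L^p(r>1)}$. Since the $\Omega_{jk}$ span the tangent
planes of $S^2$, we have
$\|\phi\|_{H^m(M)}\le C\sum_{|a|\le m}\|Z^av\|_2$ for $m=1,2$. Now
\eqref{sob} follows from $H^1(M)\subset L^p(M)$ and
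$H^2(M)\subset L^\infty(M)$, which are obtained by summing the Sobolev
inequalities on the congruent pieces $(n,n+1)\times S^2$.

In \eqref{prod} we may assume $|a'|\le1$ by symmetry. If $a'=0$, the
left side is at most
$\|\jb{r}\partial v\|_\infty\|\partial Z^{a''}w\|_2$. If $|a'|=1$, then
$|a''|\le\kappa-2$, and we bound it by
$\|\jb{r}^{1/2}\partial Z^{a'}v\|_4\|\jb{r}^{1/2}\partial Z^{a''}w\|_4$.
By \eqref{sob}, both products are at most $CN_3(v)N_\kappa(w)$.
\end{proof}

As the ghost weight we take
$q(\rho)=1+\int_{-\infty}^\rho\jb{s}^{-6/5}ds$, so that $1\le q\le C$.

\begin{lemma}\label{ghost}
With $q=q(r-ct)$,
\[
\frac{d}{dt}\int_{\R^3}q\,e_c(v)\,dx
+\frac c2\bigl\|\jb{ct-r}^{-3/5}T^{(c)}v\bigr\|_2^2
=\int_{\R^3}q\,(\partial_tv)\,\Box_cv\,dx .
\]
\end{lemma}

\begin{proof}
Multiply
$\partial_te_c(v)-c^2\dv(\partial_tv\,\nabla v)=(\partial_tv)\Box_cv$
by $q$ and integrate by parts. The terms containing $q'$ add up to
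$cq'\bigl(e_c(v)+c\,\partial_tv\,\partial_rv\bigr)
=\frac c2q'|T^{(c)}v|^2$.
\end{proof}

The Riesz potential $Ih(x)=\int_{\R^3}|x-y|^{-2}h(y)\,dy$ satisfies
\begin{equation}\label{riesz}
\|Ih\|_6\le C\|h\|_2,\qquad
\|Ih\|_\infty\le C\|h\|_2^{1/2}\|h\|_6^{1/2}.
\end{equation}
The first bound is the Hardy--Littlewood--Sobolev inequality
\cite[Chapter V, Theorem 1]{Stein}. For the second, split the integral
at $|x-y|=\rho$. H\"older's inequality gives
$|Ih|\le C(\rho^{1/2}\|h\|_6+\rho^{-1/2}\|h\|_2)$, and we minimize over
$\rho>0$.

The next lemma is the source of all decay in time.

\begin{lemma}\label{key}
Let $h=\sum_{|a|\le1}|\partial Z^av|+t|\Box_cv|$. At each time $t\ge0$
and for $x\ne0$,
\begin{equation}\label{keyest}
\tau|T^{(c)}v|+\jb{ct-r}|\partial v|\le C\,Ih .
\end{equation}
\end{lemma}

\begin{proof}
If a function $\psi$ and a vector field $Y$ on $\R^3$ are smooth and
compactly supported, and $\Delta\psi=\dv Y$, then
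\begin{equation}\label{newton}
|\psi(x)|=\frac1{4\pi}\biggl|\int_{\R^3}
\frac{(x-y)\cdot Y(y)}{|x-y|^3}\,dy\biggr|\le(I|Y|)(x).
\end{equation}
The choice $Y=\nabla\psi$ shows that
$|\partial_tv|+\sum_l|Z_lv|\le C\,Ih$. For
$V=c^2t\nabla v+x\,\partial_tv$, direct differentiation gives
\[
\dv V=\partial_tSv+2\partial_tv-t\Box_cv,\qquad
\partial_jV_k-\partial_kV_j=-\partial_t\Omega_{jk}v .
\]
Since
$\Delta V_k=\partial_k\dv V+\sum_j\partial_j(\partial_jV_k-\partial_kV_j)$,
\eqref{newton} also yields $|V|\le C\,Ih$.

We now use the classical identities of the vector field method
\cite{K85}:
\begin{align*}
(ct\pm r)(\partial_t\pm c\partial_r)v&=cSv\pm\omega\cdot V,\\
(ct+r)\,\omega\wedge\nabla v&=c^{-1}\omega\wedge V+x\wedge\nabla v .
\end{align*}
Their right sides have just been bounded by $C\,Ih$. Because
\[
|T^{(c)}v|^2=|(\partial_t+c\partial_r)v|^2+c^2|\omega\wedge\nabla v|^2,
\qquad
|\partial v|\le C\bigl(|T^{(c)}v|+|(\partial_t-c\partial_r)v|\bigr),
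\]
it follows that $(ct+r)|T^{(c)}v|+|ct-r||\partial v|\le C\,Ih$. Adding
$|T^{(c)}v|+|\partial v|\le C|\partial v|\le C\,Ih$, we obtain
\eqref{keyest}.
\end{proof}

\section{Bound for $W_1$ and $W_2$}\label{secW}
It suffices to prove Theorem \ref{main} with $\delta/5$ in place of
$\delta$, and $\ep=0$ means that the data vanish. From now on we
therefore assume
\[
0<\delta\le1/100,\qquad0<\ep\le1 .
\]
All constants depend only on $c_0$ and the $F_i$.

Let $u$ be a smooth local solution of \eqref{eq}--\eqref{data} whose
support in $x$ is bounded locally uniformly in $t$. We work with the
following functions of $(t,x)$:
\begin{align*}
U_m&=\sum_{i=1}^3\sum_{|a|\le m}|\partial Z^au_i|,\\
W_m&=\sum_{i=1}^3\sum_{|a|\le m}
\bigl(\tau|T^{(c_i)}Z^au_i|+\jb{c_it-r}|\partial Z^au_i|\bigr).
\end{align*}
The ghost weight energies
\[
E_\kappa(u_i)=\sum_{|a|\le\kappa-1}
\int_{\R^3}q(r-c_it)\,e_{c_i}(Z^au_i)\,dx
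\]
are comparable to $N_\kappa(u_i)^2$. We divide them by the growth
allowed in \eqref{gr1}--\eqref{gr2} and form two sums:
\begin{align*}
\cA(t)&=\tau^{-4\delta}E_4(u_1)
+\tau^{-2\delta}\bigl(E_3(u_1)+E_4(u_2)+E_4(u_3)\bigr),\\
\cB(t)&=E_3(u_2)+E_3(u_3).
\end{align*}

Every $Z_l$ is tangent to $\{t=0\}$. On this plane, $Z^a$ is a
differential operator of order at most $|a|$ in which the coefficient of
$\partial_x^b$ is a polynomial of degree at most $|b|$. Applying it to
$\partial u_i(0)=(g_i,\nabla f_i)$, we find a constant $C_0>0$ with
\begin{equation}\label{init}
\cA(0)+\cB(0)\le C_0\ep^2 .
\end{equation}
Throughout this section and the next, we fix a time $t$ at which
\begin{equation}\label{boot}
\cA+\cB\le2C_0\ep^2,\qquad\|U_1\|_\infty\le\tau^{-1+2\delta}.
\end{equation}
In particular,
\begin{equation}\label{L2}
U_1\le1,\qquad\|U_2\|_2\le C\ep\tau^\delta,\qquad
\|U_3\|_2\le C\ep\tau^{2\delta}.
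\end{equation}

\begin{proposition}\label{decay}
If \eqref{boot} holds at time $t$, then at that time
\begin{align}
\|W_2\|_6&\le C\ep\tau^{4\delta},&
\|W_1\|_\infty&\le C\ep\tau^{-1/4},\label{W}\\
\|U_2\|_6&\le C\ep\tau^{-2/3+4\delta},&
\|U_1\|_\infty&\le C\ep\tau^{-1+2\delta}.\label{U}
\end{align}
\end{proposition}

\begin{proof}
Let $m\in\{1,2\}$ and $|a|\le m$. By the Leibniz rule and \eqref{boot},
we have $t|\Box_{c_i}Z^au_i|\le CtU_1U_m\le C\tau^{2\delta}U_m$. Lemma
\ref{key} with $v=Z^au_i$ and $c=c_i$ thus gives
\[
W_m\le C\tau^{2\delta}\,IU_{m+1}.
\]
Furthermore, the triangle inequality
\begin{equation}\label{split}
\tau\le C\bigl(\jb{r}+\jb{c_it-r}\bigr)
\end{equation}
implies $\tau^sU_m\le C(\jb{r}^sU_m+W_m)$ for $0\le s\le1$. We use these
two bounds alternately, together with \eqref{riesz}, \eqref{sob} and
\eqref{L2}:
\begin{align*}
\|W_2\|_6&\le C\tau^{2\delta}\|U_3\|_2\le C\ep\tau^{4\delta},\\
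\tau^{2/3}\|U_2\|_6&\le C(\|U_3\|_2+\|W_2\|_6)\le C\ep\tau^{4\delta},\\
\|W_1\|_\infty&\le C\tau^{2\delta}\|U_2\|_2^{1/2}\|U_2\|_6^{1/2}
\le C\ep\tau^{-1/3+9\delta/2}\le C\ep\tau^{-1/4},\\
\tau\|U_1\|_\infty&\le C(\|U_3\|_2+\|W_1\|_\infty)
\le C\ep\tau^{2\delta}.\qedhere
\end{align*}
\end{proof}

\section{Energy estimate}\label{secE}
The structure of the quadratic terms is used only in this section.

\begin{proposition}\label{energy}
Assume $c_0\ne1$ and \eqref{as1}--\eqref{as3}. There is a constant
$C_1$ such that, if \eqref{boot} holds at time $t$, then
\begin{align}
\cA'(t)&\le(C_1\ep-2\delta)\,\tau^{-1}\cA(t),\label{A}\\
\cB'(t)&\le C_1\ep^3\tau^{-5/4}.\label{B}
\end{align}
\end{proposition}

Let $|a|\le3$. By the commutation relations, Lemma \ref{null} and
\eqref{as1}--\eqref{as3}, $\Box_{c_i}Z^au_i$ is a constant linear
combination of terms of three types, in which $|a'|+|a''|\le|a|$.
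\begin{itemize}
\item[(H)] Products of three or more factors $\partial_\alpha Z^bu_j$
which contain at most $|a|$ fields $Z$ in total.
\item[(N)] Null forms $Q(\partial Z^{a'}u_j,\partial Z^{a''}u_k)$, where
$c_j=c_k$ and $Q$ is $c_k$-null.
\item[(P)] Products
$(\partial_\alpha Z^{a'}u_j)(\partial_\beta Z^{a''}u_k)$ with
$k\in\{2,3\}$. If $i\in\{2,3\}$, then in addition $j\in\{2,3\}$ and
$(j,k)\ne(i,i)$.
\end{itemize}
Indeed, the pairs $j\le k$ on which \eqref{as1}--\eqref{as3} impose
nothing are those other than $(1,1)$ for $i=1$, the pairs $(2,3)$,
$(3,3)$ for $i=2$, and the pairs $(2,2)$, $(2,3)$ for $i=3$.

In every term, at most one factor contains more than one field $Z$.
Since $U_1\le1$, a term of type (H) is bounded by $U_1^2U_{|a|}$.

\subsection{Energy estimate for $\cA$}
Put $X=\cA^{1/2}$, so that $X\le C\ep$. For $j\in\{1,2,3\}$ and
$k\in\{2,3\}$, the definition of $\cA$ and \eqref{boot} give
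\begin{equation}\label{table}
\begin{aligned}
N_3(u_j)&\le C\tau^\delta X,&\qquad N_4(u_j)&\le C\tau^{2\delta}X,\\
N_3(u_k)&\le C\ep,& N_4(u_k)&\le C\tau^{\delta}X.
\end{aligned}
\end{equation}
Let $R_{\kappa,i}=\sum_{|a|\le\kappa-1}\|\Box_{c_i}Z^au_i\|_2$ and
\begin{align*}
R&=\tau^{-2\delta}R_{4,1}+\tau^{-\delta}(R_{3,1}+R_{4,2}+R_{4,3}),\\
G^2&=\sum_{i=1}^3\sum_{|a|\le3}\frac{c_i}2
\bigl\|\jb{c_it-r}^{-3/5}T^{(c_i)}Z^au_i\bigr\|_2^2 .
\end{align*}
Differentiating $\cA$, and using Lemma \ref{ghost} and the
Cauchy--Schwarz inequality, we get
\begin{equation}\label{Adiff}
\cA'+2\delta\tau^{-1}\cA+\tau^{-4\delta}G^2\le CXR .
\end{equation}
We claim that
\begin{equation}\label{claim}
R\le C\ep\bigl(\tau^{-1}X+\tau^{-1/2-2\delta}G\bigr).
\end{equation}
Granting this, the right side of \eqref{Adiff} is at most
$C(\ep+\ep^2)\tau^{-1}X^2+\tau^{-4\delta}G^2$, and \eqref{A} follows.

To prove \eqref{claim}, note first that Proposition \ref{decay} and
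$\|U_3\|_2\le C\tau^{2\delta}X$ imply
\begin{equation}\label{easy}
\|U_1^2U_3\|_2+\tau^{-1}\|W_1U_3\|_2
\le C\ep\bigl(\tau^{-2+6\delta}+\tau^{-5/4+2\delta}\bigr)X
\le C\ep\tau^{-1}X .
\end{equation}
This settles the terms of type (H).

For a term of type (N) we may assume $|a'|\le1$, since \eqref{nullest}
is symmetric. The term is then bounded by
\[
C\tau^{-1}W_1U_3+C|\partial Z^{a'}u_j||T^{(c_k)}Z^{a''}u_k| .
\]
The first summand is covered by \eqref{easy}. The second has $L^2$ norm
at most $C\ep\tau^{-1/2-2\delta}G$, because $c_j=c_k$ and hence
\[
\jb{c_kt-r}^{3/5}|\partial Z^{a'}u_j|\le W_1^{3/5}U_1^{2/5}
\le C\ep\tau^{-11/20+4\delta/5}\le C\ep\tau^{-1/2-2\delta}.
\]

Finally, let $P$ be a term of type (P) which contributes to
$R_{\kappa,i}$. Apply \eqref{split} with the speed of a factor that
contains at most one field $Z$. This gives
$\tau|P|\le C(\jb{r}|P|+W_1U_3)$. By \eqref{prod}, \eqref{easy},
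\eqref{table} and $X\le C\ep$,
\begin{align*}
\tau\|P\|_2&\le
C\bigl(N_3(u_j)N_\kappa(u_k)+N_\kappa(u_j)N_3(u_k)+\ep X\bigr)\\
&\le
\begin{cases}
C\ep\tau^{2\delta}X&\text{if $\kappa=4$, $i=1$},\\
C\ep\tau^{\delta}X&\text{if $\kappa=3$, $i=1$},\\
C\ep\tau^{\delta}X&\text{if $\kappa=4$, $i=2,3$}.
\end{cases}
\end{align*}
In the last case we used that both $j$ and $k$ lie in $\{2,3\}$. These
powers of $\tau$ are exactly canceled by the weights in $R$. Thus
\eqref{claim}, and with it \eqref{A}, is proved.

\subsection{Energy estimate for $\cB$}
Let $i\in\{2,3\}$ and $|a|\le2$. Then
\begin{equation}\label{tri}
|\partial_tZ^au_i||\Box_{c_i}Z^au_i|
\le C\bigl(U_1^2+\tau^{-1}W_2\bigr)U_2^2 .
\end{equation}
This is clear for the terms of type (H), and it follows from
\eqref{nullest} for those of type (N). A term of type (P), multiplied
by $\partial_tZ^au_i$, is a product of three factors, of which at least
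one comes from $u_2$ and at least one from $u_3$. Since $c_0\ne1$, we
have
\[
\tau\le C\bigl(\jb{t-r}+\jb{c_0t-r}\bigr),
\]
so this product is bounded by $C\tau^{-1}W_2U_2^2$.

Lemma \ref{ghost}, \eqref{tri}, H\"older's inequality, \eqref{L2} and
Proposition \ref{decay} now yield
\begin{align*}
\cB'&\le C\|U_1\|_\infty^2\|U_2\|_2^2
+C\tau^{-1}\|W_2\|_6\|U_2\|_6^{1/2}\|U_2\|_2^{3/2}\\
&\le C\ep^4\tau^{-2+6\delta}+C\ep^3\tau^{-4/3+15\delta/2}
\le C\ep^3\tau^{-5/4}.
\end{align*}
This is \eqref{B}, and Proposition \ref{energy} is proved.
\hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{secF}
In the unknowns $(u_i,\partial_tu_i,c_i\nabla u_i)$, the system
\eqref{eq} is semilinear and symmetric hyperbolic. The classical local
theory (see \cite[Chapter 6]{Rauch} or \cite[Chapter 16]{Taylor}) gives
the following. There is a maximal $t^*\in(0,\infty]$ such that
\eqref{eq}--\eqref{data} has a smooth solution on $[0,t^*)\times\R^3$.
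This solution is unique, and its support expands with speed at most
$\max\{1,c_0\}$. If $t^*<\infty$, then
$|\partial u|+|\nabla\partial u|$ is unbounded on $[0,t^*)\times\R^3$.

In particular, $\cA$, $\cB$ and $\|U_1\|_\infty$ are continuous on
$[0,t^*)$. Let $\ep<\ep_0:=\delta/K$, where $K\ge C_1$ is a large
constant. By \eqref{init} and \eqref{sob} we have
$\|U_1(0)\|_\infty\le C\ep$, so both inequalities in \eqref{boot} are
strict at $t=0$.

Suppose that \eqref{boot} holds on $[0,t_1]$ for some $t_1<t^*$. Then
$\cA'\le0$ there by \eqref{A}. Integrating \eqref{B} and recalling
\eqref{init} and \eqref{U}, we obtain on $[0,t_1]$
\[
\cA+\cB\le C_0\ep^2+4C_1\ep^3,\qquad
\|U_1\|_\infty\le C\ep\tau^{-1+2\delta}.
\]
If $K$ is large enough, independently of $t_1$ and $\delta$, both
inequalities in \eqref{boot} are therefore strict on $[0,t_1]$. By
continuity, \eqref{boot} holds on all of $[0,t^*)$.

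It follows that $|\partial u|+|\nabla\partial u|\le CU_1\le C$, whence
$t^*=\infty$. The bound $\cA+\cB\le2C_0\ep^2$ gives \eqref{gr1} and
\eqref{gr2}. \hfill$\Box$

\end{document}
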